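\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\lleft}{(\!(}
\newcommand{\rright}{)\!)}
\newcommand{\abs}{\operatorname{Abs}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\J}{\mathcal{J}}
\newcommand{\two}{\mathbf{2}}

\begin{document}
\title{A shelling of the absolute order on the hyperoctahedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and elementary proof is given of Kallipoliti's theorem that the Coxeter elements of the hyperoctahedral group $B_n$ generate a homotopy Cohen-Macaulay ideal in the absolute order. The ideal is shown to be shellable, by adjoining its elements one at a time to a subposet lying in two cosets of $B_{n-1}$. The same argument shows that the full absolute orders on $B_n$ and on the symmetric group are shellable.
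\end{abstract}

\maketitle

\section{Introduction and results}
\label{intro}

The absolute order $\abs(W)$ on a finite Coxeter group $W$ places $u$ below $v$ when some shortest factorization of $v$ into reflections begins with a factorization of $u$. Background can be found in \cite[Section 2.4]{Arm}. The interval below a Coxeter element is the noncrossing partition lattice of $W$, which is shellable by a theorem of Athanasiadis, Brady and Watt \cite{ABW}. Reiner asked whether the union of these intervals, taken over all Coxeter elements, is Cohen-Macaulay or even shellable (see \cite[Section 1]{Ka}).

For the symmetric group this union is all of $\abs(S_n)$, and Athanasiadis and Kallipoliti \cite{AK} showed that it is homotopy Cohen-Macaulay. For the hyperoctahedral group the union is denoted by $\J_n$, and the corresponding statement is the main theorem of \cite{Ka}.

\begin{theorem}[{\cite[Theorem 1.3]{Ka}}]
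\label{thmCM}
For all $n\ge 2$, the ideal $\J_n$ of $\abs(B_n)$ is homotopy Cohen-Macaulay.
\end{theorem}

The proof in \cite{Ka} applies Quillen's fiber theorem to a map $\J_n\to\J_{n-1}\times\two$, where $\two=\{0<1\}$. Most of the work lies in the fibers. They are treated with an EL-labeling of the intervals of $\abs(B_n)$, a theorem on products of homotopy Cohen-Macaulay posets, and an appendix in which several families of unions and intersections of intervals are shown to be strongly constructible. The extended abstract \cite{Ka2} also relies on strong constructibility.

We deduce Theorem \ref{thmCM} from a stronger statement, which turns out to be easier to prove.

\begin{theorem}
\label{thmB}
For all $n\ge1$, the posets $\J_n$ and $\abs(B_n)$ are shellable.
\end{theorem}

The argument also covers the symmetric group.

\begin{theorem}
\label{thmA}
For all $n\ge 1$, the poset $\abs(S_n)$ is shellable.
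\end{theorem}

The shellability of $\abs(S_n)$ and the Cohen-Macaulayness of $\abs(B_n)$ are recorded as open in \cite[Section 1]{Ka}, and we know of no later solution to either problem.

From \cite{Ka} we take the projection which erases the letter $n$, and the idea of comparing $\J_n$ with $\J_{n-1}\times\two$. The difference is that we place a copy $Z$ of this product \emph{inside} $\J_n$. Two observations then suffice. First, the part of $Z$ below a given element of $\J_n$ has at most two maximal elements. Second, every element of $\J_n$ is conjugate to an element of $Z$. No fiber theorem, edge labeling or description of the order by noncrossing cycles is needed. The shellability of intervals \cite[Theorem 1.5]{Ka} becomes a consequence instead of an ingredient.

Section \ref{prelim} collects standard facts and two short lemmas on signed permutations. Section \ref{extend} explains how a shelling of a subposet can be extended. The three theorems are proved in Section \ref{main}.

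\section{Preliminaries}
\label{prelim}

\subsection{Partial orders and shellings}

All posets are finite, and subsets carry the induced order. Given $Z\subseteq P$ and $x\in P$, we write $Z_{<x}=\{z\in Z:z<x\}$, whether or not $x$ lies in $Z$. The sets $Z_{\le x}$, $Z_{>x}$ and $Z_{\ge x}$ are defined in the same way. A poset $P$ is \emph{graded of rank $d$} if each of its maximal chains has $d+1$ elements. In that case $\rho(y)$ denotes the rank of $P_{\le y}$. The chains of $P$ form its \emph{order complex} $\Delta(P)$.

A \emph{shelling} of a pure simplicial complex is an ordering $F_1,\dots,F_m$ of its facets with the following property: whenever $i<j$, there is $k<j$ such that $F_i\cap F_j\subseteq F_k$ and $|F_j\sm F_k|=1$. We call $P$ \emph{shellable of rank $d$} if it is graded of rank $d$ and $\Delta(P)$ has a shelling. The empty poset is shellable of rank $-1$. We call $P$ \emph{homotopy Cohen-Macaulay} if the link $L$ of each face of $\Delta(P)$, the empty face included, is $(\dim L-1)$-connected. The only topological fact we use is the classical one that shellable posets are homotopy Cohen-Macaulay \cite[Section 11]{Bj}.

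Links in a shellable complex are shellable (restrict the ordering to the facets containing the given face). Joins of shellable complexes are shellable as well (order pairs of facets lexicographically). See \cite[Section 10]{BW} for both facts.

\begin{lemma}
\label{links}
Let $P$ be shellable of rank $d$ and let $y\in P$. Then $P_{<y}$, $P_{\le y}$, $P_{>y}$ and $P_{\ge y}$ are shellable, of ranks $\rho(y)-1$, $\rho(y)$, $d-\rho(y)-1$ and $d-\rho(y)$, respectively.
\end{lemma}

\begin{proof}
The complex $\Delta(P_{>y})$ is the link of a maximal chain of $P_{\le y}$, and $\Delta(P_{\ge y})$ is its join with a point. The other two cases are dual.
\end{proof}

\subsection{The absolute order on $B_n$}

The group $B_n$ consists of the permutations $w$ of $\{\pm1,\dots,\pm n\}$ which commute with negation, composed from right to left. Its identity is $e$. Each element factors into disjoint \emph{paired} and \emph{balanced} cycles, which have the respective forms
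\begin{align*}
\lleft a_1,\dots,a_k\rright&=(a_1\ \cdots\ a_k)(-a_1\ \cdots\ {-a_k}),\\
[a_1,\dots,a_k]&=(a_1\ \cdots\ a_k\ {-a_1}\ \cdots\ {-a_k}).
\end{align*}
Let $\gamma(w)$ and $\beta(w)$ be the numbers of paired and of balanced cycles of $w$, including those with $k=1$. The reflections are the elements $\lleft a_1,a_2\rright$ and $[a_1]$, and the Coxeter elements are the cycles $[a_1,\dots,a_n]$.

The \emph{absolute length} $\ell(w)$ is the least number of reflections with product $w$. It is subadditive and constant on conjugacy classes. The absolute order is given by
\[u\preceq v\iff \ell(u)+\ell(u^{-1}v)=\ell(v).\]
Thus conjugations are automorphisms of $\abs(B_n)$, and $v$ covers $u$ exactly when $u^{-1}v$ is a reflection and $\ell(v)=\ell(u)+1$. By Carter's lemma \cite[Lemma 2]{Ca}, $\ell(w)$ is the codimension of the fixed space of $w$ in $\mathbb{R}^n$. A paired cycle contributes one dimension to that space and a balanced cycle contributes none, so
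\begin{equation}
\label{length}
\ell(w)=n-\gamma(w).
\end{equation}

To treat $\J_n$ and $\abs(B_n)$ together, we fix an integer $b\ge1$ and set
\[P_n=\{w\in B_n:\beta(w)\le b\}.\]
This is all of $\abs(B_n)$ if $b\ge n$, and it will be seen to equal $\J_n$ if $b=1$.

\begin{lemma}
\label{ideal}
The set $P_n$ is an order ideal of $\abs(B_n)$, stable under conjugation.
\end{lemma}

\begin{proof}
Conjugation preserves $\beta$. The sum $\beta(w)+\gamma(w)$ counts the cycles of the permutation in $S_n$ obtained from $w$ by forgetting signs. Moving up along a covering relation multiplies this permutation by a transposition or by the identity, so $\beta+\gamma$ drops by at most one. Since $\gamma$ drops by exactly one, $\beta$ does not drop.
\end{proof}

\subsection{Projections}
\label{proj}

Let $n\ge2$, and identify $B_{n-1}$ with the stabilizer $H$ of $n$ in $B_n$. By \eqref{length} this respects absolute length and order, and $P_n\cap H=P_{n-1}$.

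Let $y\in H$ and let $s$ be a reflection outside $H$. If $s=\lleft a,n\rright$, then $sy$ arises from $y$ by discarding the cycle $\lleft n\rright$ and inserting $n$ just before $a$ and $-n$ just before $-a$. If $s=[n]$, then $\lleft n\rright$ is replaced by $[n]$. Hence
\begin{equation}
\label{insert}
\ell(sy)=\ell(y)+1,\qquad\text{and}\qquad \beta(sy)=\beta(y)\ \text{ if } s\ne[n].
\end{equation}
The first identity is well known. It expresses the modularity of $H$ in the sense of \cite[Section 3]{AR}; see also \cite[Section 4]{HKL}.

For $x\notin H$ there is a unique reflection $s$ with $s(n)=x(n)$, and we define $\pi(x)\in H$ by $x=s\,\pi(x)$. By \eqref{insert} we have $\ell(\pi(x))=\ell(x)-1$. For $x\in H$ we put $\pi(x)=x$. This map erases $\pm n$ from its cycle, so it is the projection $\pi_n$ of \cite{Ka}.

\begin{lemma}
\label{below}
Let $x\in B_n$ and $y\in H$, and let $t$ be a reflection outside $H$.
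\begin{enumerate}
\item[(i)] $y\preceq x$ if and only if $y\preceq\pi(x)$. In particular, $\pi(x)\preceq x$.
\item[(ii)] $ty\preceq x$ if and only if $t\preceq x$ and $y\preceq\pi(tx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we may assume that $x\notin H$, and write $x=sp$ with $p=\pi(x)$. By \eqref{insert} and conjugation invariance,
\[\ell(x)=\ell(p)+1\qquad\text{and}\qquad \ell(y^{-1}x)=\ell(spy^{-1})=\ell(y^{-1}p)+1.\]
So the equations defining $y\preceq x$ and $y\preceq p$ are equivalent.

For (ii), subadditivity and \eqref{insert} give
\[\ell(ty)+\ell((ty)^{-1}x)=1+\ell(y)+\ell(y^{-1}tx)\ \ge\ 1+\ell(tx)\ \ge\ \ell(x).\]
Thus $ty\preceq x$ exactly when both inequalities are equalities, that is, when $y\preceq tx$ and $t\preceq x$. Now apply (i) to $tx$.
\end{proof}

\section{Extending shellings}
\label{extend}

The first lemma iterates the shedding vertex argument of Provan and Billera \cite{PB} (see also \cite[Lemma 6]{Wa}).

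\begin{lemma}
\label{adjoin}
Let $P$ be a poset and let $Z\subseteq P$ be shellable of rank $d$. Assume that for each $x\in P\sm Z$ the posets $Z_{<x}$ and $P_{>x}$ are shellable, with ranks adding up to $d-2$. Then $P$ is shellable of rank $d$. Dually, the same holds with $P_{<x}$ and $Z_{>x}$ in place of $Z_{<x}$ and $P_{>x}$.
\end{lemma}

\begin{proof}
Adjoin the elements of $P\sm Z$ to $Z$ one at a time, always choosing a maximal element among those which remain. Suppose that the poset $R$ built so far is shellable of rank $d$, and that $x$ comes next. Then $R_{<x}=Z_{<x}$ and $R_{>x}=P_{>x}$. So $\Delta(R\cup\{x\})$ is obtained from $\Delta(R)$ by attaching a cone with apex $x$ over the subcomplex
\[L=\Delta(Z_{<x})*\Delta(P_{>x}).\]
This join is pure of dimension $d-1$ and has a shelling $G_1,\dots,G_m$. In particular, $\Delta(R\cup\{x\})$ is pure of dimension $d$.

List the old facets, those of $\Delta(R)$, in a shelling order, and follow them by $G_1\cup\{x\},\dots,G_m\cup\{x\}$. Every old facet meets $G_j\cup\{x\}$ inside $G_j$, and some old facet contains $G_j$. This is the shelling condition for an old and a new facet. For two new facets the condition is inherited from $L$.
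\end{proof}

The second lemma concerns products with $\two$. Shellability of products is a familiar topic (see \cite[Section 10]{BW}), but what we need follows at once from Lemma \ref{adjoin}.

\begin{lemma}
\label{prism}
Let $Q$ be shellable of rank $d$, with a minimum element $\hat0$.
\begin{enumerate}
\item[(i)] The product $Q\times\two$ is shellable of rank $d+1$.
\item[(ii)] If $p$ covers $q$ in $Q$, then the ideal of $Q\times\two$ generated by $(p,0)$ and $(q,1)$ is shellable of rank $\rho(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part let $P$ be the poset in question. The subposets of $Q$ which appear below are shellable by Lemma \ref{links}.

(i) Let $Z=\{(\hat0,0)\}\cup(Q\times\{1\})$. Its order complex is a cone over $\Delta(Q)$, so $Z$ is shellable of rank $d+1$. For $x=(y,0)\in P\sm Z$ we have $P_{<x}\cong Q_{<y}$ and $Z_{>x}\cong Q_{\ge y}$. Their ranks add up to $d-1$, so the dual form of Lemma \ref{adjoin} applies.

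(ii) Let $Z=Q_{\le p}\times\{0\}$, which is shellable of rank $\rho(p)$. For $x=(y,1)\in P\sm Z$ we have $Z_{<x}\cong Q_{\le y}$ and $P_{>x}\cong (Q_{\le q})_{>y}$. Their ranks add up to $\rho(q)-1=\rho(p)-2$, so Lemma \ref{adjoin} applies.
\end{proof}

\section{Shellability and Cohen-Macaulayness}
\label{main}

For $n\ge2$ let $t=\lleft n-1,n\rright$ and
\[Z=\{w\in P_n:\ w(n)=n\ \text{ or }\ w(n)=n-1\}=P_n\cap(H\cup tH).\]

\begin{lemma}
\label{core}
Assume that $P_{n-1}$ is shellable of rank $n-1$.
\begin{enumerate}
\item[(i)] The poset $Z$ is shellable of rank $n$, with rank function $\ell$.
\item[(ii)] For each $x\in P_n\sm Z$, the poset $Z_{\prec x}$ is shellable of rank $\ell(x)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{insert}, $Z$ is the disjoint union of $P_{n-1}$ and $tP_{n-1}$. Let $y,z\in P_{n-1}$. Since $\ell(tz)=\ell(z)+1$, we have $t\preceq tz$ and $t\not\preceq z$. Lemma \ref{below} therefore gives
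\[y\preceq tz\iff y\preceq z,\qquad ty\preceq tz\iff y\preceq z,\qquad ty\not\preceq z.\]
Hence $(y,i)\mapsto t^iy$ is an isomorphism $P_{n-1}\times\two\to Z$. As $P_{n-1}$ is an ideal, the rank of $(y,i)$ is $\ell(y)+i=\ell(t^iy)$. Now use Lemma \ref{prism}~(i).

(ii) Neither $x$ nor $tx$ lies in $H$. The element $p=\pi(x)\preceq x$ has length $\ell(x)-1$, and it belongs to $P_{n-1}$ by Lemma \ref{ideal}. If $t\not\preceq x$, then $Z_{\prec x}=(P_{n-1})_{\preceq p}$ by Lemma \ref{below}, and Lemma \ref{links} applies.

If $t\preceq x$, then $\ell(tx)=\ell(x)-1$, so $x$ covers $tx$ and $q=\pi(tx)$ has length $\ell(x)-2$. From $q\preceq tx\preceq x$ and Lemma \ref{below}~(i) we get $q\preceq p$. Thus $p$ covers $q$. By Lemma \ref{below}, the isomorphism above identifies $Z_{\prec x}$ with the ideal generated by $(p,0)$ and $(q,1)$. Now use Lemma \ref{prism}~(ii).
\end{proof}

\begin{example}
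Let $n=3$ and $x=[1,2,3]$. Then $t=\lleft2,3\rright$ and $tx=[1,3]$, so $p=[1,2]$ and $q=[1]$. The two maximal elements of $Z_{\prec x}$ are $[1,2]$ and $[1]\lleft2,3\rright$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmB}]
We show by induction on $n$ that $P=P_n$ is shellable of rank $n$. The poset $P_1$ is a chain with two elements. Let $n\ge2$, so that the conclusions of Lemma \ref{core} hold. It is enough to prove the following claim and take $u=e$:
\begin{center}
\emph{for every $u\in P$, the poset $P_{\succeq u}$ is shellable of rank $n-\ell(u)$.}
\end{center}

We use downward induction on $\ell(u)$. If $\ell(u)=n$, then $P_{\succeq u}=\{u\}$. Otherwise $u$ has a paired cycle, by \eqref{length}. The claim is invariant under conjugation, so we may rename the letters to make this cycle either $\lleft n\rright$ or $\lleft n,n-1,\dots\rright$. In other words, we may assume that $u\in Z$.

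We apply Lemma \ref{adjoin} to $Z_{\succeq u}\subseteq P_{\succeq u}$. The smaller poset is shellable of rank $n-\ell(u)$, by Lemmas \ref{core}~(i) and \ref{links}. Let $x\in P_{\succeq u}\sm Z$. Then $u$ is an element of rank $\ell(u)$ in the ideal $Z_{\prec x}$ of $Z$, and Lemma \ref{links} shows that
\begin{itemize}
\item $(Z_{\succeq u})_{\prec x}=(Z_{\prec x})_{\succeq u}$ is shellable of rank $\ell(x)-1-\ell(u)$, by Lemma \ref{core}~(ii);
\item $(P_{\succeq u})_{\succ x}=P_{\succ x}$ is shellable of rank $n-\ell(x)-1$, by the claim for $x$.
\end{itemize}
These ranks add up to $n-\ell(u)-2$, as required. This completes both inductions.

Taking $b\ge n$ proves the theorem for $\abs(B_n)$. Now take $b=1$. Since $P_n$ is graded of rank $n$, its maximal elements are its elements of length $n$. These are the elements with no paired cycle and at most one balanced cycle, that is, the Coxeter elements. As $P_n$ is an ideal, it equals $\J_n$.
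\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCM}]
The poset $\J_n$ is shellable by Theorem \ref{thmB}, and therefore homotopy Cohen-Macaulay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
In $S_n$ the reflections are the transpositions, and \eqref{length} holds with $\gamma$ counting all cycles. Take $P_n=\abs(S_n)$, $H=S_{n-1}$ and $t=(n-1\ \,n)$. Section \ref{proj} remains valid once the signs and the case $s=[n]$ are dropped, and Lemma \ref{ideal} is not needed. Since $P_1$ is now a single point, the ranks of $P_{n-1}$, $Z$ and $P_n$ are each lower by one, and the claim reads that $P_{\succeq u}$ is shellable of rank $n-1-\ell(u)$. With this shift, the proof of Lemma \ref{core} and the double induction above apply unchanged.
\end{proof}

\begin{remark}
The definition of $\pi$ depends on the fact that every coset of $H$, other than $H$ itself, contains a reflection. This fails for $D_{n-1}\subset D_n$, so the argument does not settle Reiner's question in type $D$.
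\end{remark}

\end{document}
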